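\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\essinf}{essinf}

\title[Supercritical standing waves of prescribed energy or charge]{Standing waves of prescribed energy or charge for Sobolev-supercritical equations on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35B33, 35Q55, 35Q41, 58E05}
\keywords{Fixed energy problem, supercritical exponents, standing waves, Morse index, spectral clusters}

\begin{document}

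\begin{abstract}
We study the equation $Au=\lambda u+a(x)|u|^{p-2}u$ for a self-adjoint operator $A$ with compact resolvent. The frequency $\lambda$ is unknown, and the energy or the charge of the associated standing wave is prescribed. We give a spectral criterion under which every positive value is attained by infinitely many bounded solutions. It requires no Sobolev embedding into $L^p$, no symmetry and no spectral gaps.

As a consequence, on every smooth bounded domain of dimension $3$, $4$ or $5$ and for every $p>2$, each positive energy level of the focusing Schr\"odinger and Klein--Gordon equations carries infinitely many standing waves. In dimensions $3$ and $4$ the boundary may be arbitrary. In higher dimensions we cover an explicit range of supercritical exponents. We also prescribe the Klein--Gordon charge in dimension $3$, and the energy for nonlinear Dirac equations on closed spin manifolds of dimension $2$ and $3$, again for every $p>2$.
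\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a space of finite measure and let $H=L^2(X,\R^d)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. On $H$ we are given a self-adjoint operator $A$ with compact resolvent, which need not be bounded below. We fix $p>2$ and a weight $a\in L^\infty(X)$ with $a_0:=\essinf a>0$, and we look for \emph{bounded solutions} $(\lambda,u)$ of
\begin{equation}\label{eq:main}
Au=\lambda u+a(x)|u|^{p-2}u,\qquad \lambda>0,\quad u\in D(A)\cap L^\infty .
\end{equation}
Put
\[
\cE(u):=\frac12\langle Au,u\rangle-\frac1p\int_X a|u|^p\intd x .
\]
Given $c>0$, we impose one of the conditions
\begin{align}
\cE(u)&=c,\tag{N1}\label{N1}\\
\cE(u)+\tfrac{\lambda}{2}\|u\|^2&=c,\tag{N2}\label{N2}\\
\sqrt{\lambda}\,\|u\|^2&=c.\tag{N3}\label{N3}
\end{align}
Condition \eqref{N1} fixes the energy of the periodic solution $e^{-i\lambda t}u$ of $i\partial_t\psi=A\psi-a|\psi|^{p-2}\psi$. Conditions \eqref{N2} and \eqref{N3} fix the energy and the charge of the periodic solution $e^{i\sqrt\lambda t}u$ of $\partial_t^2\psi+A\psi=a|\psi|^{p-2}\psi$.

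Whether a given energy level carries a periodic orbit is the classical fixed energy problem of Hamiltonian dynamics. In finite dimensions it was solved for convex and star-shaped levels by Weinstein \cite{We} and Rabinowitz \cite{Ra}. We are interested in this problem when $p$ exceeds the critical Sobolev exponent of $A$. Then $\cE$ is not even finite on the form domain of $A$, and critical point theory does not apply directly.

\medbreak
We begin with the Schr\"odinger equation on a bounded domain $\Omega\subset\R^N$, $N\ge3$, for which \eqref{eq:main} reads
\begin{equation}\label{eq:NLS}
-\Delta u=\lambda u+a(x)|u|^{p-2}u,\qquad u\in H^1_0(\Omega)\cap L^\infty(\Omega).
\end{equation}

\begin{thm}\label{thm:NLS}
Assume that one of the following conditions holds.
\begin{itemize}
\item[(D1)] The boundary of $\Omega$ is smooth, and $N<5+\frac{4}{p-2}-\frac2p$.
\item[(D2)] The boundary of $\Omega$ is arbitrary, and $N<4+\frac4{p-2}$.
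\end{itemize}
Then for every $c>0$ there are sign-changing solutions $(\lambda^{(n)},u_n)$ of \eqref{eq:NLS} with $\lambda^{(n)}\to\infty$ and
\[
\frac12\int_\Omega|\nabla u_n|^2\intd x-\frac1p\int_\Omega a|u_n|^p\intd x=c\qquad\text{for all }n.
\]
In particular, every $p>2$ is allowed on smooth domains if $N\le5$, and on arbitrary domains if $N\le4$.
\end{thm}

In every dimension $N\ge5$, condition (D2) means $p<\frac{2(N-2)}{N-4}$. So the theorem always reaches beyond the Sobolev exponent $2^*=\frac{2N}{N-2}$.

For $p>2^*$ and $a\equiv1$, Pohozaev's identity \cite{Po} excludes nontrivial solutions with $\lambda\le0$ on star-shaped domains. Existence results in this range typically rely on a special geometry, such as annuli \cite{KW} or domains with rotational symmetries \cite{CPS}. On a general domain one has local bifurcation from each eigenvalue \cite{Bo}, but this gives no lower bound for the range of energies that are reached. To our knowledge, the existence of even one solution with a given large energy was open for $p>2^*$ on general domains.

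The closest body of work concerns the prescribed mass $\|u\|^2$. For $p<2^*$, Pierotti and Verzini \cite{PV} related the admissible masses to the Morse index. Galant and Weth \cite{GW} obtained every mass on compact graphs and for a biharmonic equation on the $2$-torus, by placing $\lambda$ in long spectral gaps. Soave \cite{Soa} obtained every mass in the ball, and his question about general bounded domains is taken up in the recent preprint \cite{Mass}. Critical and supercritical equations in a ball are studied in \cite{WY}. The term ``prescribed energy'' is also used in \cite{ISS,RSS}. There it refers to the value of the $\lambda$-dependent functional, which for \eqref{eq:main} is the action $\cE(u)-\frac\lambda2\|u\|^2$, and the functional has to be defined on the underlying Banach space.

\medbreak
Next, let $\kappa\ge0$ and consider the Klein--Gordon equation
\begin{equation}\label{eq:KG}
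\partial_t^2\psi-\Delta\psi+\kappa\psi=a(x)|\psi|^{p-2}\psi\quad\text{in }\R\times\Omega,\qquad \psi=0\quad\text{on }\R\times\partial\Omega .
\end{equation}
Its energy and its charge are
\[
\int_\Omega\Bigl(\frac{|\partial_t\psi|^2+|\nabla\psi|^2+\kappa|\psi|^2}{2}-\frac{a|\psi|^p}{p}\Bigr)\intd x
\qquad\text{and}\qquad
\operatorname{Im}\int_\Omega\overline\psi\,\partial_t\psi\intd x .
\]
By a standing wave we mean a solution $e^{i\omega t}u(x)$ with $\omega>0$ and a real function $u\in H_0^1(\Omega)\cap L^\infty(\Omega)$.

\begin{thm}\label{thm:KG}
Let $c>0$.
\begin{itemize}
\item[(i)] If (D1) or (D2) holds, then \eqref{eq:KG} has a sequence of standing waves of energy $c$ with $\omega\to\infty$.
\item[(ii)] If $\partial\Omega$ is smooth and $N<3+\frac4{p-2}$, then \eqref{eq:KG} has a sequence of standing waves of charge $c$ with $\omega\to\infty$.
\end{itemize}
\end{thm}

Part (ii) allows every $p>2$ if $N=3$. For $N\ge4$ it allows all $p$ below the second critical exponent $\frac{2(N-1)}{N-3}$.

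\medbreak
Our third application is strongly indefinite. The critical exponent of the Dirac operator in dimension $N$ is $\frac{2N}{N-1}$, so for $N=3$ the cubic nonlinearity is already supercritical.

\begin{thm}\label{thm:Dirac}
Let $X$ be a closed Riemannian spin manifold of dimension $N\in\{2,3\}$ with Dirac operator $D$, and let $p>2$. For every $c>0$, the equation
\[
Du=\lambda u+a(x)|u|^{p-2}u
\]
has a sequence of bounded solutions $(\lambda^{(n)},u_n)$ with $\cE(u_n)=c$ and $\lambda^{(n)}\to\infty$.
\end{thm}

\begin{rem}
(i) Our solutions oscillate rapidly and tend to zero in $L^p$. Their energy is asymptotically carried by the quadratic part of the Hamiltonian.

(ii) We do not know whether the restrictions on $p$ in higher dimensions are necessary. Our argument uses that $\|u\|\to0$ as $\lambda\to\infty$, so it does not apply to the prescribed mass problem.
\end{rem}

\medbreak
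All three theorems are instances of one abstract result. We list the eigenvalues $\lambda_i$ of $A$ in nondecreasing order and with multiplicity, in such a way that $\lambda_1$ is the first positive one. Nonpositive eigenvalues, if there are any, receive indices $i\le0$. Let $(\zeta_i)$ be a corresponding orthonormal basis of $H$. We assume that there are infinitely many positive eigenvalues, and that the following holds for some $\alpha\ge1$, $\beta\in[0,1]$ and $C_0>0$.
\begin{itemize}
\item[(A1)] $\lambda_k^\alpha\le C_0k$ for all $k\ge1$.
\item[(A2)] For all $t\ge1$,
\[
\sum_{t\le\lambda_i\le t+t^\beta}|\zeta_i(x)|^2\le C_0\,t^{\alpha-1+\beta}\qquad\text{for a.e. }x\in X.
\]
\item[(A3)] If $t\ge1$, $u\in D(A)$ and $|Au|\le t|u|$ a.e., then $u\in L^\infty$ and
\[
\|u\|_{L^\infty}^p\le C_0\,t^\alpha\int_X|u|^p\intd x .
\]
\end{itemize}
We write
\[
\theta:=1-\frac2p\in(0,1),\qquad
\sigma:=\begin{cases}1&\text{for \eqref{N1} and \eqref{N2}},\\[2pt] \frac12&\text{for \eqref{N3}}.\end{cases}
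\]

\begin{thm}\label{thm:abstract}
Assume (A1)--(A3), choose one of the conditions \eqref{N1}--\eqref{N3}, and suppose that
\begin{equation}\label{eq:condition}
\alpha<\sigma+(\sigma-\beta)\theta+\frac1\theta .
\end{equation}
Then for every $c>0$ there are bounded solutions $(\lambda^{(n)},u_n)$ of \eqref{eq:main} which satisfy the chosen condition, with $\lambda^{(n)}\to\infty$ and $\|u_n\|_{L^p}\to0$.
\end{thm}

To prove this, we fix a large eigenvalue $\lambda_k$ and truncate the nonlinearity at a height $M$ with $M^{p-2}$ comparable to $\lambda_k$. A minimax argument gives a solution of the truncated problem with the prescribed value $c$. Its potential energy is at most a constant times $(\lambda_k-\lambda)\|u\|^2$. By (A3), a solution with small potential energy cannot reach the height $M$. Everything therefore depends on an upper bound for $\lambda_k-\lambda$.

For this bound we choose $k$ so that the spectrum is dense just below $\lambda_k$. The Morse index of the solution then forces the linearized potential to move many eigenvalues across $\lambda$, and (A2) limits how many it can move. In the case of one eigenvalue and uniformly bounded eigenfunctions, an estimate of this kind, by the $L^1$-norm of the potential times a resolvent sum, appears in the proof of \cite[Proposition 4.1]{GW}. Our Lemma~\ref{lem:count} is a counting version of it, based on the Birman--Schwinger trace bound \cite[Section XIII.3]{RS}. Combining Morse indices with eigenvalue counting goes back to Bahri and Lions \cite{BL} and Tanaka \cite{Ta}. Truncation followed by an $L^\infty$-estimate is a standard device in supercritical problems, see e.g. \cite{CY}.

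\medbreak
Section~\ref{sec:minimax} constructs solutions of the truncated problem in finite dimensions. Section~\ref{sec:frequency} estimates their frequencies and proves Theorem~\ref{thm:abstract}. Theorems~\ref{thm:NLS} and \ref{thm:KG} are derived in Section~\ref{sec:domains}, and Theorem~\ref{thm:Dirac} in Section~\ref{sec:Dirac}.

\section{Existence of minimax solutions for the truncated problem}\label{sec:minimax}

We first recall a form of the Lusternik--Schnirelmann principle which includes information on the Morse index. It is well known, see \cite{Vi}, and we give the short proof.

Let $W$ be a Euclidean space of finite dimension, and let $\Sigma$ be its unit sphere or the set $W\setminus\{0\}$. For a symmetric subset $B\subset\Sigma$ we write $\widehat B=B/\{\pm1\}$. Homology is taken with coefficients in $\Z_2$. Fix $2\le\ell\le\dim W$. Since $\widehat\Sigma$ has the homotopy type of the projective space of $W$, we have $H_{\ell-1}(\widehat\Sigma)=\Z_2$. For an even function $\Phi\in C^2(\Sigma)$ whose sublevel sets $\Phi^b=\{\Phi\le b\}$ are compact, we define
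\[
\gamma(\Phi):=\inf\bigl\{b\in\R \bigm| H_{\ell-1}(\widehat{\Phi^b})\to H_{\ell-1}(\widehat\Sigma)\text{ is onto}\bigr\}.
\]

\begin{lem}\label{lem:LS}
\begin{itemize}
\item[(i)] Let $S\subset\Sigma$ be a sphere centered at $0$ in an $\ell$-dimensional subspace, and let $Z\subset W$ be a subspace of codimension $\ell-1$. Then
\[
\inf_{\Sigma\cap Z}\Phi\le\gamma(\Phi)\le\max_S\Phi .
\]
\item[(ii)] Let $\Phi_t$ be a family of such functions, indexed by a compact interval. If $(t,v)\mapsto\Phi_t(v)$ is continuous and has compact sublevel sets, then $t\mapsto\gamma(\Phi_t)$ is continuous.
\item[(iii)] There is a critical point $v$ with $\Phi(v)=\gamma(\Phi)$ at which the Hessian of $\Phi$ is nonpositive on an $(\ell-1)$-dimensional subspace of $T_v\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The set $\widehat S$ carries the generator of $H_{\ell-1}(\widehat\Sigma)$. The quotient of $\Sigma\setminus Z$ is homotopy equivalent to $\R P^{\ell-2}$, which has no homology in degree $\ell-1$.

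(ii) By (i) there is $b$ with $\gamma(\Phi_t)\le b-1$ for all $t$. Let $\eps\in(0,1)$. If $|t-s|$ is small, then $|\Phi_t-\Phi_s|\le\eps$ on the compact set $\bigcup_\tau\Phi_\tau^b$. Hence $\{\Phi_t\le\gamma(\Phi_t)+\eps\}\subset\{\Phi_s\le\gamma(\Phi_t)+2\eps\}$, and so $\gamma(\Phi_s)\le\gamma(\Phi_t)+2\eps$. The roles of $s$ and $t$ can be exchanged.

(iii) Suppose first that $\Phi$ is a smooth Morse function, and put $\gamma=\gamma(\Phi)$. By the definition of $\gamma$ and the exact sequence of a pair,
\[
H_{\ell-1}\bigl(\widehat{\Phi^{\gamma+\eps}},\widehat{\Phi^{\gamma-\eps}}\bigr)\ne0\qquad\text{for all }\eps>0 .
\]
So there is a critical point of index $\ell-1$ at level $\gamma$, see \cite[\S3]{Mi}. In general, choose smooth Morse functions $\Phi_n$ on $\widehat\Sigma$ which converge to $\Phi$ uniformly and in $C^2_{\rm loc}$, see \cite[Chapters 2 and 6]{Hi}. Then $\gamma(\Phi_n)\to\gamma(\Phi)$, and the corresponding critical points stay in a compact set. Any limit point has the required properties, because the eigenvalues of the Hessians converge.
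\end{proof}

We now fix $k\ge2$, write $\Lambda:=\lambda_k$, and define the truncation height $M$ by
\begin{equation}\label{eq:M}
(p-1)\|a\|_{L^\infty}M^{p-2}=\frac\Lambda8 .
\end{equation}
Let $h\in C^2([0,\infty))$ be given by $h(0)=h'(0)=0$ and $h''(s)=(p-1)\min(s,M)^{p-2}$. The function $F(z):=h(|z|)$ is of class $C^2$ on $\R^d$ and equals $|z|^p/p$ for $|z|\le M$. Since $h''$ is nondecreasing, we have $0\le F''(z)\le h''(|z|)$. For $u\in H$ we put
\[
I(u):=\int_XaF(u)\intd x,\qquad V_u:=a\,h''(|u|).
\]
Then
\begin{equation}\label{eq:bounds}
0\le V_u\le\frac\Lambda8,\qquad 0\le I(u)\le\frac{\Lambda}{16}\|u\|^2,\qquad |aF'(u)|\le\frac\Lambda8|u| .
\end{equation}
The functional $I$ is even and has the Lipschitz continuous gradient $I'(u)=aF'(u)$ on $H$. By dominated convergence it is of class $C^2$ on finite-dimensional subspaces, with $I''(u)[v,v]\le\int_XV_u|v|^2\intd x$. The truncated energy is
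\[
\cE_M(u):=\frac12\langle Au,u\rangle-I(u).
\]
We also need the quantities
\[
J(u):=\frac12\langle I'(u),u\rangle-I(u),\qquad P(u):=\int_X|u|\min(|u|,M)^{p-1}\intd x .
\]
The derivative of $sh'(s)-2h(s)$ is $(p-2)\min(s,M)^{p-1}$. Integration gives $sh'(s)-2h(s)\ge\theta s\min(s,M)^{p-1}$, and therefore
\begin{equation}\label{eq:JP}
2J(u)\ge\theta a_0P(u).
\end{equation}

For $R\ge2\Lambda$, let $W_R:=\spann\{\zeta_i\mid|\lambda_i|\le R\}$, and let $\Pi_R$ be the orthogonal projection onto $W_R$. We denote by $W_R^{\ge j}$ the span of those $\zeta_i\in W_R$ with $i\ge j$.

\begin{defn}
A \emph{$k$-pair} in $W_R$ is a pair $(\lambda,u)\in\R\times(W_R\setminus\{0\})$ with the following properties.
\begin{itemize}
\item[(P1)] $Au=\lambda u+\Pi_RI'(u)$.
\item[(P2)] For $1\le j<k$ there is a $j$-dimensional subspace of $W_R^{\ge k-j}$ on which
\[
\langle(A-\lambda)v,v\rangle\le\int_XV_u|v|^2\intd x .
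\]
\item[(P3)] $\lambda\ge\Lambda/2$.
\item[(P4)] $2J(u)\le(\Lambda-\lambda)\|u\|^2$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:pairs}
Let $c>0$ and choose one of the conditions \eqref{N1}--\eqref{N3}. Suppose that $\lambda_{k-1}\ge\frac34\Lambda$ and $4c\Lambda^{-\sigma}<1$. Then for every $R\ge2\Lambda$ there is a $k$-pair in $W_R$ which satisfies the chosen condition with $\cE_M$ in place of $\cE$, and for which
\begin{equation}\label{eq:mass}
\|u\|^2\le4c\Lambda^{-\sigma}.
\end{equation}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:LS} in $W=W_R$. We let $\ell$ be the dimension of the span of those $\zeta_i\in W_R$ with $i\le k$. The spheres $S$ are taken in this span, and $Z=W_R^{\ge k}$.

We start with two observations. First, (P1) implies
\begin{equation}\label{eq:identity}
\cE_M(u)=\frac\lambda2\|u\|^2+J(u).
\end{equation}
Second, suppose that the form
\begin{equation}\label{eq:form}
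v\mapsto\langle(A-\lambda)v,v\rangle-I''(u)[v,v]
\end{equation}
is nonpositive on an $(\ell-1)$-dimensional subspace of $W_R$. Since $W_R^{\ge k-j}$ has codimension $\ell-1-j$, property (P2) follows. Taking $j=1$ and using \eqref{eq:bounds}, we get $\lambda\ge\lambda_{k-1}-\Lambda/8$, which gives (P3).

\medbreak
\noindent\textit{Case 1: condition \eqref{N1}.}
For $0\le m\le4c/\Lambda$, let $\Phi_m(w):=\cE_M(\sqrt m\,w)$ on the unit sphere of $W_R$. By Lemma~\ref{lem:LS}(i) and \eqref{eq:bounds},
\[
\frac7{16}m\Lambda\le\gamma(\Phi_m)\le\frac12m\Lambda .
\]
By Lemma~\ref{lem:LS}(ii) there is $m\in(0,4c/\Lambda)$ with $\gamma(\Phi_m)=c$. Let $w$ be the critical point from Lemma~\ref{lem:LS}(iii), and put $u=\sqrt m\,w$. Then (P1) holds with a Lagrange multiplier $\lambda$. The Hessian of $\Phi_m$ at $w$ is $m$ times the restriction of \eqref{eq:form} to the tangent space, so (P2) and (P3) hold. Finally, $\cE_M(u)=c\le m\Lambda/2$ and \eqref{eq:identity} give (P4).

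\medbreak
\noindent\textit{Case 2: conditions \eqref{N2} and \eqref{N3}.}
We use the energy at fixed charge $Q>0$, as in \cite{BBBM}, with an added penalty for large masses. On $W_R\setminus\{0\}$, let
\[
\Psi_Q(u):=\cE_M(u)+\varphi_Q(\|u\|^2),\qquad\varphi_Q(m):=\frac{Q^2}{2m}+\max(m-1,0)^3 .
\]
The function $\varphi_Q$ is convex and of class $C^2$. Moreover, $\Psi_Q(u)\to\infty$ as $\|u\|\to0$ and as $\|u\|\to\infty$, locally uniformly in $Q$. So Lemma~\ref{lem:LS} applies.

We only consider $Q\le2c\Lambda^{1/2-\sigma}$. On the sphere $S$ with $\|u\|^2=Q/\sqrt\Lambda<1$ we have $\Psi_Q\le Q\sqrt\Lambda$. On $Z$ we have $\Psi_Q(u)\ge\frac7{16}\Lambda\|u\|^2+\frac{Q^2}{2\|u\|^2}$. Hence
\begin{equation}\label{eq:levelQ}
\sqrt{7/8}\;Q\sqrt\Lambda\le\gamma(\Psi_Q)\le Q\sqrt\Lambda .
\end{equation}
For \eqref{N3} we take $Q=c$. For \eqref{N2} we use \eqref{eq:levelQ} and Lemma~\ref{lem:LS}(ii) to find $Q\in[c/\sqrt\Lambda,2c/\sqrt\Lambda]$ with $\gamma(\Psi_Q)=c$.

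Let $u$ be the critical point from Lemma~\ref{lem:LS}(iii), and put $m=\|u\|^2$. Then (P1) holds with $\lambda=-2\varphi_Q'(m)\le Q^2/m^2$. The Hessian of $\Psi_Q$ at $u$ is the sum of \eqref{eq:form} and the nonnegative term $4\varphi_Q''(m)\langle u,v\rangle^2$. Thus (P2) and (P3) hold. By (P3),
\[
m\le Q\sqrt{2/\Lambda}\le4c\Lambda^{-\sigma}<1 .
\]
This is \eqref{eq:mass}, and it shows that the penalty vanishes near $m$. Therefore $Q=\sqrt\lambda\,m$, and
\[
\gamma(\Psi_Q)=\cE_M(u)+\frac\lambda2m=\lambda m+J(u)
\]
by \eqref{eq:identity}. So the chosen condition holds. Finally, \eqref{eq:levelQ} gives
\[
J(u)\le m\bigl(\sqrt{\lambda\Lambda}-\lambda\bigr)\le\frac m2(\Lambda-\lambda),
\]
which is (P4).
\end{proof}

\section{The location of the frequency and bounded solutions}\label{sec:frequency}

In this section we assume (A1)--(A3). The letter $C$ stands for positive constants which may depend on $C_0,\alpha,\beta,p,a$ and $c$, but not on $k$ or $R$.

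\subsection{The choice of the eigenvalue}

Put $\delta_k:=2C_0\lambda_k^{1-\alpha}$. By (A1) we have $k\delta_k\ge2\lambda_k$. We call an index $k\ge2$ \emph{good} if
\begin{equation}\label{eq:good}
\lambda_{k-j}\ge\lambda_k-j\delta_k\qquad\text{for }1\le j<k .
\end{equation}

\begin{lem}\label{lem:good}
There are infinitely many good indices.
\end{lem}

\begin{proof}
By (A1), the sequence $b_k:=2C_0k-\lambda_k^\alpha$ tends to $+\infty$. Hence there are infinitely many $k$ with $b_k\ge b_i$ for all $1\le i<k$. For such $k$ and $1\le j<k$ we find, using $\alpha\ge1$,
\[
\lambda_k^{\alpha-1}(\lambda_k-\lambda_{k-j})\le\lambda_k^\alpha-\lambda_{k-j}^\alpha\le2C_0j.\qedhere
\]
\end{proof}

\subsection{Counting the eigenvalues moved by a potential}

\begin{lem}\label{lem:count}
Let $\Lambda\ge3$, $\lambda\in[\Lambda/2,\Lambda)$ and $g:=\Lambda-\lambda$. Let $V$ be measurable with $0\le V\le\Lambda/8$. Suppose that $Y$ is a finite-dimensional subspace of $\spann\{\zeta_i\mid\lambda_i\ge\lambda+g/2\}$ on which
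\[
\langle(A-\lambda)v,v\rangle\le\int_XV|v|^2\intd x .
\]
Then
\[
\dim Y\le C\Lambda^{\alpha-1}\Bigl(\frac{\Lambda^\beta}{g}+\log\Lambda\Bigr)\int_{\{V>g/8\}}V\intd x .
\]
\end{lem}

\begin{proof}
Write $b(v)=\langle(A-\lambda)v,v\rangle$ and $V_*=V1_{\{V>g/8\}}$, and let
\[
U:=\spann\{\zeta_i\mid\lambda+g/2\le\lambda_i\le2\Lambda\}.
\]
We decompose $v\in Y$ as $v=v'+v''$ with $v'\in U$ and $v''\perp U$. Then $b(v)=b(v')+b(v'')$ and $b(v'')\ge\Lambda\|v''\|^2$. Also,
\[
\int_XV|v|^2\intd x\le2\int_XV|v'|^2\intd x+\frac\Lambda4\|v''\|^2 .
\]
It follows that
\[
b(v')+\frac34\Lambda\|v''\|^2\le2\int_XV|v'|^2\intd x\le2\int_XV_*|v'|^2\intd x+\frac g4\|v'\|^2 .
\]
In particular, the map $v\mapsto v'$ is injective on $Y$. Since $b(v')\ge\frac g2\|v'\|^2$, we also get
\[
b(v')\le4\int_XV_*|v'|^2\intd x .
\]
So the nonnegative form $w\mapsto4\int_XV_*|w|^2\intd x$ on $U$ has trace at least $\dim Y$ with respect to the scalar product defined by $b$. We compute this trace in the $b$-orthonormal basis $\zeta_i/\sqrt{\lambda_i-\lambda}$ and obtain
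\begin{equation}\label{eq:trace}
\dim Y\le4\int_XV_*\,G\intd x,\qquad G(x):=\sum_{\lambda+g/2\le\lambda_i\le2\Lambda}\frac{|\zeta_i(x)|^2}{\lambda_i-\lambda}.
\end{equation}

To estimate $G$, put $L=(\Lambda/2)^\beta\ge1$ and $t_r=\lambda+g/2+rL$. The intervals $[t_r,t_r+L]$, with integers $r\ge0$ such that $t_r\le2\Lambda$, cover the range of summation. For these $r$ we have $r\le2\Lambda$ and $L\le t_r^\beta$. Hence (A2) yields
\[
G(x)\le C\Lambda^{\alpha-1+\beta}\Bigl(\frac2g+\sum_{1\le r\le2\Lambda}\frac1{rL}\Bigr)\le C\Lambda^{\alpha-1}\Bigl(\frac{\Lambda^\beta}g+\log\Lambda\Bigr)
\]
for a.e. $x$. Inserting this in \eqref{eq:trace} proves the lemma.
\end{proof}

\begin{prop}\label{prop:P}
Let $k$ be a sufficiently large good index, let $\Lambda=\lambda_k$ and $R\ge2\Lambda$. Then every $k$-pair in $W_R$ which satisfies \eqref{eq:mass} has $\lambda<\Lambda$ and
\begin{equation}\label{eq:Pbound}
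P(u)\le C\Lambda^{-\sigma}\bigl(\Lambda^{(\beta-\sigma)\theta}+\Lambda^{1-\alpha}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Put $g=\Lambda-\lambda$. By \eqref{eq:JP}, (P4) and \eqref{eq:mass},
\begin{equation}\label{eq:Pg}
0<P(u)\le C\Lambda^{-\sigma}g .
\end{equation}
In particular $g>0$, and $g\le\Lambda/2$ by (P3). If $g<2\delta_k$, then \eqref{eq:Pbound} follows at once.

So let $g\ge2\delta_k$, and put $j=\lfloor g/(2\delta_k)\rfloor$. Then $j\ge1$, $j\ge g/(4\delta_k)$ and $j\le\Lambda/(4\delta_k)<k$. By \eqref{eq:good},
\[
\lambda_{k-j}\ge\Lambda-\frac g2=\lambda+\frac g2 .
\]
We may therefore apply Lemma~\ref{lem:count} to the $j$-dimensional subspace from (P2), with $V=V_u$. Since $\delta_k\Lambda^{\alpha-1}=2C_0$, this gives
\begin{equation}\label{eq:g1}
g\le C\Bigl(\frac{\Lambda^\beta}g+\log\Lambda\Bigr)\int_{\{V_u>g/8\}}V_u\intd x .
\end{equation}
As $(p-2)/\theta=p$, we have $V_u^{1/\theta}\le C\min(|u|,M)^p$. Together with \eqref{eq:Pg} this shows that
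\[
\int_{\{V_u>g/8\}}V_u\intd x\le\Bigl(\frac g8\Bigr)^{1-1/\theta}\int_XV_u^{1/\theta}\intd x\le Cg^{1-1/\theta}P(u)\le C\Lambda^{-\sigma}g^{2-1/\theta}.
\]
Hence \eqref{eq:g1} becomes
\begin{equation}\label{eq:g2}
g^{1/\theta}\le C\Lambda^{-\sigma}\bigl(\Lambda^\beta+g\log\Lambda\bigr).
\end{equation}
Suppose that $g\log\Lambda>\Lambda^\beta$. Then $g>1/\log\Lambda$, and \eqref{eq:g2} gives
\[
(\log\Lambda)^{1-1/\theta}\le g^{1/\theta-1}\le C\Lambda^{-\sigma}\log\Lambda .
\]
Since $\sigma>0$, this is impossible for large $k$. Thus $g\log\Lambda\le\Lambda^\beta$, and \eqref{eq:g2} yields $g\le C\Lambda^{(\beta-\sigma)\theta}$. Now \eqref{eq:Pbound} follows from \eqref{eq:Pg}.
\end{proof}

\subsection{Removing the truncation}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $k$ be a large good index, which exists by Lemma~\ref{lem:good}, and let $\Lambda=\lambda_k$. Since $\delta_k$ stays bounded as $k\to\infty$, the assumptions of Proposition~\ref{prop:pairs} are satisfied. For each integer $R\ge2\Lambda$, let $(\lambda^R,u^R)$ be the $k$-pair given by that proposition. By Proposition~\ref{prop:P}, we have $\lambda^R\in[\Lambda/2,\Lambda]$, and $u^R$ satisfies \eqref{eq:Pbound}.

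By (P1), \eqref{eq:bounds} and \eqref{eq:mass}, the sequences $u^R$ and $Au^R$ are bounded in $H$. As $A$ has compact resolvent, a subsequence satisfies $u^R\to u$ in $H$ and $\lambda^R\to\lambda\in[\Lambda/2,\Lambda]$. Then
\[
Au^R=\lambda^Ru^R+\Pi_RI'(u^R)\to\lambda u+I'(u)\qquad\text{in }H .
\]
Since $A$ is closed, we conclude that $u\in D(A)$ and
\begin{equation}\label{eq:truncated}
Au=\lambda u+aF'(u).
\end{equation}
Moreover, $\cE_M(u^R)\to\cE_M(u)$, and $P(u^R)\to P(u)$ because the integrand of $P$ is a Lipschitz function of $u$. So $(\lambda,u)$ satisfies \eqref{eq:Pbound} and the chosen condition with $\cE_M$ in place of $\cE$.

By \eqref{eq:truncated} and \eqref{eq:bounds} we have $|Au|\le2\Lambda|u|$ a.e. Hence (A3) shows that $T:=\|u\|_{L^\infty}$ is finite and that
\[
T^p\le C\Lambda^\alpha\int_X|u|^p\intd x .
\]
Suppose that $T\ge M$. Then $|u|\le\frac TM\min(|u|,M)$ a.e., so $\int_X|u|^p\intd x\le(T/M)^{p-1}P(u)$. Therefore
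\[
M^p\le TM^{p-1}\le C\Lambda^\alpha P(u).
\]
By \eqref{eq:M}, $M^p$ is a constant multiple of $\Lambda^{1/\theta}$. Using \eqref{eq:Pbound}, we arrive at
\[
\Lambda^{1/\theta}\le C\bigl(\Lambda^{\alpha-\sigma+(\beta-\sigma)\theta}+\Lambda^{1-\sigma}\bigr).
\]
Both exponents on the right are smaller than $1/\theta$, the first by \eqref{eq:condition} and the second because $\theta<1$. For large $k$ this is a contradiction.

Thus $\|u\|_{L^\infty}<M$. Consequently \eqref{eq:truncated} coincides with \eqref{eq:main}, and $\cE_M(u)=\cE(u)$. Also $\int_X|u|^p\intd x=P(u)$, and the right-hand side of \eqref{eq:Pbound} tends to $0$ as $k\to\infty$, because $(\beta-\sigma)\theta<\sigma$. Letting $k\to\infty$ through good indices, we obtain the required sequence.
\end{proof}

\section{Schr\"odinger and Klein--Gordon equations on bounded domains}\label{sec:domains}

\subsection{Setup and spectral estimates}

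Let $\Omega\subset\R^N$, $N\ge3$, be a bounded domain, and let $\kappa\ge0$. We take $H=L^2(\Omega)$ and $A=-\Delta+\kappa$ with Dirichlet boundary conditions, defined through its quadratic form on $H_0^1(\Omega)$. Functions on $\Omega$ are extended by zero to $\R^N$.

We use two known facts. The first holds on any domain, see \cite[Section 2.1]{Da}: the kernel of $e^{-sA}$ satisfies
\begin{equation}\label{eq:heat}
0\le e^{-sA}(x,y)\le(4\pi s)^{-N/2}e^{-|x-y|^2/(4s)} .
\end{equation}
The second is Sogge's spectral cluster bound for the Dirichlet Laplacian \cite[Theorem 1.1]{So2}: if $\partial\Omega$ is smooth, then
\begin{equation}\label{eq:Sogge}
\sum_{|\sqrt{\lambda_i-\kappa}-\tau|\le1}\zeta_i(x)^2\le C\tau^{N-1}\qquad\text{for all }x\in\Omega,\ \tau\ge1 .
\end{equation}

\begin{prop}\label{prop:Laplace}
The operator $A$ satisfies (A1)--(A3) with $\alpha=N/2$ and $\beta=1$. If $\partial\Omega$ is smooth, one can also take $\beta=1/2$.
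\end{prop}

\begin{proof}
The domain contains a cube. By domain monotonicity of the eigenvalues we get $\lambda_k\le Ck^{2/N}$, which is (A1).

Taking $x=y$ and $s=1/t$ in \eqref{eq:heat}, we obtain
\begin{equation}\label{eq:localWeyl}
\sum_{\lambda_i\le2t}\zeta_i(x)^2\le e^2\sum_ie^{-\lambda_i/t}\zeta_i(x)^2\le Ct^{N/2}.
\end{equation}
This gives (A2) with $\beta=1$. Now let $\partial\Omega$ be smooth. If $t\ge\max(1,\kappa^2)$ and $t\le\lambda_i\le t+\sqrt t$, then
\[
\bigl|\sqrt{\lambda_i-\kappa}-\sqrt t\bigr|\le\frac{|\lambda_i-\kappa-t|}{\sqrt t}\le1 .
\]
So \eqref{eq:Sogge} gives (A2) with $\beta=1/2$ for these $t$. The remaining bounded range of $t$ is covered by \eqref{eq:localWeyl}.

To prove (A3), let $B_n$ be the convolution kernel of $(1-\Delta)^{-n}$ on $\R^N$, and put $B_{n,t}(x)=t^{N/2}B_n(\sqrt t\,x)$. The Laplace transform of \eqref{eq:heat} shows that
\[
|(A+t)^{-1}f|\le t^{-1}B_{1,t}*|f|\qquad\text{for }f\in H .
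\]
If $|Au|\le t|u|$, we apply this to $f=Au+tu$ and find $|u|\le2B_{1,t}*|u|$. By iteration, $|u|\le2^nB_{n,t}*|u|$. For $2n>N$ we have $B_n\in L^1\cap L^\infty$. Hence $u\in L^2$ implies $u\in L^\infty$, and H\"older's inequality gives $\|u\|_{L^\infty}\le Ct^{N/(2p)}\|u\|_{L^p}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:NLS} and \ref{thm:KG}}

We have $\alpha=N/2$ and $2/\theta=2+\frac4{p-2}$. So \eqref{eq:condition} reads
\begin{align*}
N&<2+\theta+\frac2\theta=5+\frac4{p-2}-\frac2p&&\text{if }\sigma=1,\ \beta=\tfrac12,\\
N&<2+\frac2\theta=4+\frac4{p-2}&&\text{if }\sigma=1,\ \beta=1,\\
N&<1+\frac2\theta=3+\frac4{p-2}&&\text{if }\sigma=\tfrac12,\ \beta=\tfrac12 .
\end{align*}
These are the inequalities in (D1), (D2) and Theorem~\ref{thm:KG}(ii). By Proposition~\ref{prop:Laplace}, we may apply Theorem~\ref{thm:abstract}. With \eqref{N2} and \eqref{N3} and $\omega=\sqrt\lambda$, it gives the two parts of Theorem~\ref{thm:KG}. With \eqref{N1} and $\kappa=0$, it gives the solutions in Theorem~\ref{thm:NLS}.

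It remains to check that these change sign. Testing \eqref{eq:NLS} with the first eigenfunction $\zeta_1>0$ yields
\[
(\lambda_1-\lambda)\int_\Omega u\zeta_1\intd x=\int_\Omega a|u|^{p-2}u\,\zeta_1\intd x .
\]
For $\lambda\ge\lambda_1$ this is impossible if $u\ne0$ has one sign. So all but finitely many terms of the sequence are sign-changing.\qed

\section{The nonlinear Dirac equation on closed spin manifolds}\label{sec:Dirac}

Let $X$ and $D$ be as in Theorem~\ref{thm:Dirac}. We refer to \cite{LM} for the basic properties of $D$. We regard the $L^2$-spinors as a real Hilbert space, and a measurable orthonormal frame identifies it with $L^2(X,\R^d)$ for some $d$. The operator $A=D$ is self-adjoint on $H^1$ and has compact resolvent.

\begin{prop}\label{prop:Dirac}
The operator $D$ satisfies (A1)--(A3) with $\alpha=N$ and $\beta=0$.
\end{prop}

These properties are standard. We include proofs, following for (A2) the parametrix method of \cite{So1}.

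\begin{proof}
\textit{(A1).} Near a point of $X$, use normal coordinates $y$ and a smooth unitary frame to write $D=\sum_jc_j(y)\partial_j+c_0(y)$. Put $D_0=\sum_jc_j(0)\partial_j$. The Hermitian involution $ic_1(0)$ anticommutes with $c_2(0)$, so it has an eigenvector $e$ with eigenvalue $1$. Fix a nonzero $\chi\in C_c^\infty((0,1)^N)$, and let $\eta(y)=\chi(y)e^{i\rho y_1}e$. The norm of $(D_0-\rho)\eta$ does not depend on $\rho$. We can therefore fix $\rho$ so large that $\|(D_0-\rho)\eta\|\le\frac\rho8\|\eta\|$ in $L^2(\R^N)$.

Let $\eps>0$ be small and $t$ large. The coordinate ball of radius $\eps$ contains at least $c_\eps t^N$ disjoint cubes of side $\rho/(2t)$, with $c_\eps>0$. In each cube we place a rescaled copy $\tilde\eta$ of $\eta$. In Euclidean norms,
\[
\|(D_0-2t)\tilde\eta\|\le\frac t4\|\tilde\eta\|,\qquad\|(D-D_0)\tilde\eta\|\le C(\eps t+1)\|\tilde\eta\| .
\]
The copies have disjoint supports. For a suitable fixed $\eps$ and all large $t$, their span therefore satisfies $\|(D-2t)v\|\le t\|v\|$ in $H$. So the spectral projection of $D$ for $[t,3t]$ is injective on this span, and $[t,3t]$ contains at least $c_\eps t^N$ eigenvalues. This implies (A1).

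\medbreak
\noindent\textit{(A2).} Let $t\ge1$, and let $\Gamma$ be the radial fundamental solution of $-\Delta-t^2$ on $\R^N$ given by
\[
\Gamma(r)=\frac{\cos(tr)}{4\pi r}\quad\text{if }N=3,\qquad\Gamma(r)=-\frac14Y_0(tr)\quad\text{if }N=2 .
\]
Fix $r_0>0$ below the injectivity radius of $X$. The Bessel function $Y_0$ satisfies $|Y_0(z)|\le Cz^{-1/2}$ and $|zY_0'(z)|\le C(1+z^{1/2})$ for $z>0$. In both dimensions we obtain
\begin{equation}\label{eq:Gamma}
t\|\Gamma\|_{L^2(B_{r_0})}+\|r\Gamma'\|_{L^2(B_{r_0})}\le Ct^{(N-1)/2}.
\end{equation}

Let $x\in X$, and let $r$ denote the distance to $x$. Extend a unit spinor $e$ at $x$ by parallel transport along the geodesics from $x$. Put $K=\chi(r)\Gamma(r)e$, where now $\chi$ is a smooth cutoff which equals $1$ on $[0,r_0/2]$ and has support in $[0,r_0)$. We have $D^2=\nabla^*\nabla+\frac14\mathrm{Scal}$ and $\nabla_{\partial_r}e=0$. On radial functions, the Laplace--Beltrami operator acts as $\partial_r^2+\bigl(\frac{N-1}r+O(r)\bigr)\partial_r$. It follows that
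\[
(D^2-t^2)K=\delta_xe+K_1,\qquad|K_1|\le C\bigl(|\Gamma|+r|\Gamma'|\bigr)1_{\{r\le r_0\}},
\]
with $C$ independent of $x$, $e$ and $t$.

Let $v$ be a combination of eigenspinors with eigenvalues in $[t,t+1]$. Then $\|(D^2-t^2)v\|\le3t\|v\|$, and \eqref{eq:Gamma} gives
\[
|v(x)\cdot e|\le|\langle(D^2-t^2)v,K\rangle|+|\langle v,K_1\rangle|\le Ct^{(N-1)/2}\|v\| .
\]
Here the dot is the real scalar product in the fibre. Choosing $v=\sum_{t\le\lambda_i\le t+1}(\zeta_i(x)\cdot e)\zeta_i$, we get
\[
\sum_{t\le\lambda_i\le t+1}(\zeta_i(x)\cdot e)^2\le Ct^{N-1}.
\]
Summation over an orthonormal basis of the fibre proves (A2).

\medbreak
\noindent\textit{(A3).} Let $u\in H^1$ satisfy $|Du|\le t|u|$ with $t\ge1$. Elliptic regularity and Sobolev embeddings show that $u\in W^{1,q}$ for all $q<\infty$. Fix $q>\max(N,p)$. Then $\|u\|_{W^{1,q}}\le C(\|Du\|_{L^q}+\|u\|_{L^q})\le Ct\|u\|_{L^q}$. The Gagliardo--Nirenberg inequality now yields
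\[
\|u\|_{L^\infty}^q\le C\|u\|_{W^{1,q}}^N\|u\|_{L^q}^{q-N}\le Ct^N\|u\|_{L^q}^q\le Ct^N\|u\|_{L^\infty}^{q-p}\int_X|u|^p\intd x ,
\]
which gives (A3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dirac}]
With $\alpha=N$, $\beta=0$ and $\sigma=1$, condition \eqref{eq:condition} reads $N<1+\theta+1/\theta$. Since $\theta+1/\theta>2$ for $\theta\in(0,1)$, it holds for $N\le3$ and every $p>2$. The theorem follows from Proposition~\ref{prop:Dirac} and Theorem~\ref{thm:abstract} with \eqref{N1}.
\end{proof}

\end{document}
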